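\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\title[Linearizations of $(n+1)$-webs]{Sharp bound for the number of
linearizations of an irreducible $(n+1)$-web in dimension $n\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\begin{abstract}
In \cite{Gr}, T. H. Gronwall raised the problem of the projective uniqueness
of the linearization of a planar $3$-web. In dimension $n$, uniqueness is known
for webs of at least $n+2$ foliations by hypersurfaces (see \cite{Pi}). We
solve the problem for irreducible webs of $n+1$ foliations in every dimension
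$n\geq 3$. Such a web has at most one linearization unless it has an equation
that is affine in each variable. It never has more than $n+2$ linearizations,
with a single exception: the web $\sum_{i<j}x_ix_j=0$ in dimension three, which
has seven. The bound $n+2$ is attained in every dimension, and we determine
the webs that attain it.
\end{abstract}
\maketitle

\section{Introduction}
A $d$-web on a manifold of dimension $n$ consists of $d$ foliations by
hypersurfaces in general position. A \emph{linearization} is a local
diffeomorphism to the projective space that sends every leaf into a
hyperplane. Linearizations are counted up to projective transformations.

If $d\leq n$, the foliations are coordinate foliations and their
linearizations depend on arbitrary functions. If $d\geq n+2$, at most one
projective structure makes the leaves totally geodesic, so there is at most
one linearization (see \cite{BB} for $n=2$ and \cite{Pi} in general). The
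remaining case $d=n+1$ is the one met in nomography. It asks in how many ways
a relation between $n+1$ variables can be written as
\[\det\big(a_0(x_0),\ldots,a_n(x_n)\big)=0.\]

Earlier work concerns the plane. T. H. Gronwall conjectured in \cite{Gr} that
a non-hexagonal planar $3$-web has at most one linearization. G. Bol and
O. Bor\r{u}vka obtained the bound $16$ (see \cite{Bol} and the history in
\cite{Ag2}), which was lowered to $15$ in \cite{GMS} and \cite{GL}. Uniqueness
was proved under additional hypotheses by J. S. Wang \cite{Wa} and
S. I. Agafonov \cite{Ag1,Ag2}. A hexagonal planar web always has infinitely
many linearizations.

For $n\geq3$, these bounds can be applied to the $3$-webs induced on
two-dimensional intersections of leaves. This gives a finite bound when enough
of those $3$-webs are non-hexagonal, and no information when all of them are
hexagonal. We know of no other general result.

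Here we solve the problem for $n\geq 3$. One must set aside the
\emph{reducible} webs, whose equation separates into two groups of at least two
variables. They can have infinitely many linearizations even when they are not
hexagonal. For an irreducible web, we prove the following
(Theorem~\ref{main}).
\begin{itemize}
\item If there are two linearizations, the web has an equation that is affine
in each variable, and each linearization comes from an algebraic curve of
degree $n+1$. In particular, uniqueness holds for non-hexagonal webs.
\item There are at most $n+2$ linearizations, except for the web
$\sum_{i<j}x_ix_j=0$ in dimension three, which has seven.
\item Apart from this exception, the value $n+2$ occurs exactly when the
equation can also be chosen symmetric.
\end{itemize}
Thus, unlike in the plane, hexagonal webs also obey a finite bound. The planar
problem is neither used nor treated below.

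Our first step resembles the method by which F. Radoux \cite{Ra}, building on
\cite{CSS}, made the projectively equivariant quantization explicit. One writes
a projectively invariant object by means of a connection of the projective
class, and discards the terms in the one-form $\tau$ that records the choice of
this connection. We
compute the difference of two flat projective structures. With
connections adapted to $n$ of the foliations, we get an explicit formula from
which the last foliation can be recovered. We then use this formula as
Weierstrass used addition theorems, to continue local data to global ones. The
final count relies on theorems of Graf and Sauer, of Sylvester and of Loewy.

Section~\ref{tools} collects the definitions and the results that we quote. In
Section~\ref{tensor}, we compute the difference tensor of two linearizations.
In Section~\ref{cont}, we deduce that a web with two linearizations has a
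multi-affine equation. Section~\ref{multi} studies the linearizations of these
webs. The last section contains the count, the extremal examples and the
extension of the bounds to smooth real webs.

\section{Fundamental tools}\label{tools}
Throughout, $M$ is a connected manifold of dimension $n\geq3$ and
$E=\{0,\ldots,n\}$. All objects are holomorphic, except in
Corollary~\ref{smooth}. To \emph{shrink} $M$ is to replace it by a non-empty
connected open subset.

\subsection{Webs}
A \emph{web} $\W$ on $M$ is a family of $n+1$ foliations with local first
integrals $x_0,\ldots,x_n$, any $n$ of which form a coordinate system. After
shrinking, these functions embed $M$ as a hypersurface of $\C^{n+1}$. An
\emph{equation} of $\W$ is a function $D(x_0,\ldots,x_n)$ that vanishes on this
hypersurface and has a non-zero differential there. The forms
$\theta_i=\partial_iD\,dx_i$ are then nowhere zero on $M$ and their sum is zero.
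For $I\subset E$, we write $x_I=(x_i)_{i\in I}$ and
$\theta_I=\sum_{i\in I}\theta_i$.

A \emph{section} $\Sigma_{ijk}$ is a surface on which all the first integrals
other than $x_i,x_j,x_k$ are constant. It carries a planar $3$-web. The web $\W$
is \emph{hexagonal} if all these $3$-webs locally have first integrals with zero
sum, or equivalently if their Blaschke curvatures vanish (see \cite{PP}).

\begin{defi}
The web is \emph{reducible} if there are a partition $E=I\sqcup J$ with
$|I|,|J|\geq2$ and, on some open set, a non-constant function that is both a
function of $x_I$ and a function of $x_J$. Otherwise it is \emph{irreducible}.
\end{defi}
This notion is classical (see \cite{Go}). The differential of such a function
is a multiple of $\theta_I$, so the condition means that
$\theta_I\wedge d\theta_I=0$ on an open set. A web with an affine equation is
reducible, because $n\geq3$.

A polynomial is \emph{multi-affine} if it has degree at most one in each
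variable. Its irreducible factors involve disjoint sets of variables. Hence a
multi-affine equation $P$ of a web is an irreducible polynomial, of degree one in
each variable, and it divides every polynomial that vanishes on $M$.

\begin{lem}\label{cut}
Let $E=I\sqcup J$ with $|I|,|J|\geq2$. A web with an equation
\begin{equation}\label{ranktwo}
f_0(x_I)h_0(x_J)+f_1(x_I)h_1(x_J)
\end{equation}
is reducible. Conversely, a multi-affine equation of a reducible web has this
form for some such partition.
\end{lem}
\begin{proof}
No non-zero function of $x_I$ or of $x_J$ vanishes on $M$, so an equation is not
a product of two such functions. Thus $f_0,f_1$ are linearly independent, and so
are $h_0,h_1$. The function $f_0/f_1=-h_1/h_0$ shows that the web is reducible.

Conversely, let $P$ be a multi-affine equation and let $g(x_I)=h(x_J)$ be
non-constant. After shrinking, no partial derivative of $g$ or $h$ vanishes. The
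polynomial $P(\cdot,x_J)$ vanishes on a piece of a level set of $g$. The
irreducible factor that vanishes there involves all the variables $x_I$, so it is
the whole polynomial. Therefore $P(\cdot,x_J)$ is determined up to a scalar by
$h(x_J)$. All nearby values of $h$ are reached by moving a single variable, so
the polynomials $P(\cdot,x_J)$ lie in a space of dimension two.
\end{proof}

\subsection{Linearizations and dual curves}\label{dual}
Let $V=\C^{n+1}$. Two linearizations $\phi,\tilde\phi:M\to\PP V$ are
\emph{equivalent} if they differ by a projective transformation. Inequivalent
linearizations remain so after shrinking.

Let $p:M\to V$ be a local lift of $\phi$. The leaves lie in hyperplanes
$a_i(x_i)\in V^*\setminus\{0\}$. The maps $a_i$, or the corresponding maps to
$\PP V^*$, are the \emph{dual curves} of $\phi$. Differentiating
$\langle a_i,p\rangle=0$ gives
\begin{equation}\label{ui}
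\langle a_i,dp\rangle=-u_i\,dx_i,\qquad u_i=\langle a_i',p\rangle .
\end{equation}
Since $p$ and its first derivatives span $V$, no $u_i$ vanishes and any $n$ of
the $a_i$ are independent. In particular, $\phi$ is determined by any $n$ of its
dual curves.

Set $D=\det(a_0,\ldots,a_n)$. At a point of $M$, there is a relation
$\sum\lambda_ia_i=0$ with all $\lambda_i\neq0$, and $\partial_iD$ equals
$\lambda_iu_i$ up to a common non-zero factor. Hence $D$ is an equation of $\W$.
Conversely, suppose that a determinant of this form is an equation of $\W$. The
$a_i$ then have a one-dimensional common kernel $\C p$, no $u_i$ vanishes, and
(\ref{ui}) shows that $[p]$ is a linearization.

\subsection{The connections of a linearization}\label{conn}
A lift $p$ defines a torsion-free connection $\nabla$ and a symmetric tensor $r$
by
\begin{equation}\label{hess}
\partial_j\partial_kp=\sum_i\Gamma^i_{jk}\,\partial_ip-r_{jk}\,p .
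\end{equation}
In the notation of \cite{Ra}, the components of $p$ are annihilated by
$\nabla_s^2-\lambda(n+1)r$ with $\lambda=-1/(n+1)$. The geodesics of $\nabla$ are
the curves that $\phi$ maps into lines, so the leaves are totally geodesic.
Replacing $p$ by $e^fp$ adds to $\nabla_vw$ the term
\begin{equation}\label{tau}
\tau(v)w+\tau(w)v,
\end{equation}
with $\tau=df$. For any one-form $\tau$, such a term leaves the unparametrized
geodesics unchanged.

\subsection{Three classical theorems}
The first result is from \cite{GS}. See \cite{PP} for the holomorphic setting.
\begin{thm}[Graf--Sauer]\label{GrafSauer}
The three dual curves of a hexagonal planar $3$-web of lines lie on a cubic,
possibly reducible.
\end{thm}

A square matrix is \emph{irreducible} if no permutation of the indices makes it
block triangular. The next result is the main theorem of \cite{Lo}.
\begin{thm}[Loewy]\label{Loewy}
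Let $A$ be an irreducible matrix of size at least four. Assume that, for every
partition $I\sqcup J$ of the indices with $|I|,|J|\geq2$, one of the blocks
$A[I,J]$, $A[J,I]$ has rank at least two. Then every matrix with the same
principal minors as $A$ is conjugate to $A$ or to $A^t$ by a diagonal matrix.
\end{thm}

We identify the space $\C[t]_{s}$ of polynomials of degree at most $s$ with the
binary forms of degree $s$. A binary form is \emph{apolar} to a linear form
$\Lambda\neq0$ on $\C[t]_s$ if $\Lambda$ vanishes on its multiples of degree $s$.
The \emph{length} of $\Lambda$ is the least degree of a non-zero apolar form. For
the following, see \cite[Section 1.3]{IK}.
\begin{thm}[Sylvester]\label{Sylvester}
If $\Lambda$ has length $\kappa$, the ideal of apolar forms is generated by two
forms of degrees $\kappa$ and $s+2-\kappa$. The bilinear form $\Lambda(qq')$ on
$\C[t]_d\times\C[t]_{s-d}$ has rank $\min(d+1,\kappa,s-d+1)$.
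\end{thm}

\section{The difference tensor}\label{tensor}
Let $\phi$ and $\tilde\phi$ be two linearizations. We use $x_1,\ldots,x_n$ as
coordinates and write $x_0=F(x_1,\ldots,x_n)$ and $F_i=\partial_iF$. Any other
index could play the role of $0$.

The tensor $\tilde\nabla-\nabla$ depends on the lifts only through a term
(\ref{tau}). There is a unique way to add such a term so that the resulting
tensor $S$ satisfies
\[dx_i\big(S(\partial_i,\partial_i)\big)=0,\qquad i=1,\ldots,n.\]
We call $S$ the \emph{difference tensor}. It depends only on $\phi$, $\tilde\phi$
and the foliations $1,\ldots,n$, so we can compute it with any lifts. We choose
\begin{equation}\label{lift}
\langle b,p\rangle=\det(b,a_1,\ldots,a_n),\qquad b\in V^*,
\end{equation}
and similarly for $\tilde p$. We set $\rho_i=\log(\tilde u_i/u_i)$.

\begin{prop}\label{formula}
For $v=\sum v_i\partial_i$, one has
\begin{equation}\label{S}
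dx_i\big(S(v,v)\big)=v_i\sum_{j\neq i}S_{ij}v_j,\qquad
S_{ij}=\partial_j(2\rho_i-\rho_j).
\end{equation}
The tensor $S$ takes its values in $\ker dx_0$, that is,
\begin{equation}\label{skew}
F_iS_{ij}+F_jS_{ji}=0.
\end{equation}
If $S=0$, then $\phi$ and $\tilde\phi$ are equivalent. If their restrictions to
every section $\Sigma_{0ij}$ are projectively equivalent, for given $i,j$, then
$S_{ij}=0$.
\end{prop}
\begin{proof}
We differentiate $\langle a_i,\partial_kp\rangle=-\delta_{ik}u_i$ and compare with
(\ref{hess}). The choice (\ref{lift}) gives
$\langle a_i',\partial_ip\rangle=0$. We find $\Gamma^i_{jk}=0$ if $j,k\neq i$, and
$\Gamma^i_{ij}=\partial_j\log u_i$ for all $j$, including $j=i$. The $i$-th
component of $(\tilde\nabla-\nabla)(v,v)$ is therefore
\[v_i\Big(\partial_i\rho_i\,v_i+2\sum_{j\neq i}\partial_j\rho_i\,v_j\Big).\]
Adding (\ref{tau}) with $2\tau=-\sum_j\partial_j\rho_j\,dx_j$ yields (\ref{S}).

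The leaves of $x_0$ are totally geodesic for both connections. The quadratic form
$dF(S(v,v))$ thus vanishes on $\ker dF$ and equals $dF(v)\eta(v)$ for a one-form
$\eta$. It vanishes at $v=\partial_i$ and $F_i\neq0$, so $\eta=0$. This is
(\ref{skew}).

If $S=0$, the local map $\tilde\phi\circ\phi^{-1}$ preserves lines and is
projective. Finally, if $v$ is tangent to $\Sigma_{0ij}$, then
$S(v,v)=v_iv_j(S_{ij}\partial_i+S_{ji}\partial_j)$. If the two connections have
the same geodesics on this surface, this vector is proportional to $v$ for every
such $v$, so it is zero.
\end{proof}

By (\ref{skew}), the condition $S_{ij}\not\equiv0$ is symmetric in $i$ and $j$. It
defines the edges of a graph on $\{1,\ldots,n\}$, which we call the \emph{graph of
$S$}.

\begin{prop}\label{connected}
If $\W$ is irreducible and $\phi$, $\tilde\phi$ are inequivalent, the graph of $S$
is connected.
\end{prop}
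\begin{proof}
The graph has an edge. Let $I$ be the component containing it, and suppose that
$J=\{1,\ldots,n\}\setminus I$ is not empty. Take distinct $i,k\in I$ and $j\in J$.
The equalities $\partial_kS_{kj}=\partial_jS_{jk}=0$ give
\[\partial_j\partial_k\rho_j=\partial_j\partial_k\rho_k=0.\]
Then $\partial_kS_{ij}=0$ gives $\partial_j\partial_k\rho_i=0$. Hence
$\partial_jS_{ik}=0$.

By (\ref{skew}), the ratio $F_i/F_k$ is independent of $x_J$ when $ik$ is an edge,
and therefore for all $i,k\in I$. Let $g(x_I)$ be obtained from $F$ by fixing
$x_J$. Its differential is a non-zero multiple of
\[\sum_{i\in I}F_i\,dx_i=dx_0-\sum_{j\in J}F_j\,dx_j.\]
So $g$ is also a function of $(x_0,x_J)$, and $\W$ is reducible.
\end{proof}

\section{Continuation of the dual curves}\label{cont}
When its graph is connected, the values of $S$ span $\ker dx_0$ at a general
point. Formula (\ref{S}) then expresses one foliation through the dual curves of
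the others. This has a global consequence.

\begin{prop}\label{rational}
Let $\phi^1,\ldots,\phi^m$, with $m\geq2$, be pairwise inequivalent
linearizations of an irreducible web. After shrinking, one can choose the first
integrals so that the web has a multi-affine equation and all the dual curves of
all the $\phi^\mu$ are rational maps.
\end{prop}
\begin{proof}
\emph{Step 1: maximal continuations.} Let $Z=(\PP V^*)^m$ and let $\mathcal G$ be
the set of irreducible germs of analytic curves at points of $Z$. Each germ has an
injective holomorphic parametrization $\gamma$ by a disc, unique up to a change of
parameter. The maps sending $t$ to the image of the germ of $\gamma$ at $t$ form a
holomorphic atlas on $\mathcal G$. This space is Hausdorff, since two distinct
irreducible germs at a point have representatives meeting only at that point. A
non-constant holomorphic map from a connected Riemann surface to $Z$ lifts
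holomorphically to $\mathcal G$, by taking the images of its germs.

The map $\alpha_i=([a_i^1],\ldots,[a_i^m])$ is an immersion because
$u_i^\mu\neq0$. Let $R_i$ be the component of $\mathcal G$ containing its germs.
It is a Riemann surface on which $x_i$ is a local coordinate, and $\alpha_i$
extends holomorphically to $R_i$.

\emph{Step 2: the surfaces $R_i$ are isomorphic.} By (\ref{lift}), each
$\phi^\mu$ extends meromorphically to $R_1\times\cdots\times R_n$ and is a local
biholomorphism outside a proper analytic subset. The difference tensor $S$ of
$\phi^1$ and $\phi^2$ is thus defined outside such a subset. It is meromorphic on
the product by (\ref{S}), whose proof does not involve $x_0$.

Choose a spanning tree of the graph of $S$ and shrink $M$ so that $S_{ij}$ is
nowhere zero for its $n-1$ edges. The corresponding vectors
$S(\partial_i,\partial_j)$ form a basis of $\ker dx_0$. So $[a_0^\mu]$ is the
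hyperplane spanned by $p^\mu$ and the vectors $dp^\mu(S(\partial_i,\partial_j))$.
It follows that $\alpha_0\circ F$ extends to a meromorphic map from
$R_1\times\cdots\times R_n$ to $Z$.

Fix $y=(x_2,\ldots,x_n)$ in the original domain. The curve $R_1\times\{y\}$ is not
contained in the indeterminacy set. The map therefore restricts to a non-constant
holomorphic map $R_1\to Z$. Its lift $R_1\to R_0$ extends $x_1\mapsto F(x_1,y)$.
Exchanging the indices $0$ and $1$ gives a map $R_0\to R_1$ extending the local
inverse. By the identity theorem, the two maps are mutually inverse.

The same holds for every pair of indices: when the other variables are fixed, the
map $x_i\mapsto x_j$ extends to an isomorphism $R_i\to R_j$.

\emph{Step 3: uniformization.} The $R_i$ have the same universal cover $\Omega$,
which is the unit disc, $\C$ or $\PP^1$. We take as $x_i$ a local inverse of the
covering map. All the maps $x_i\mapsto x_j$ are now germs of automorphisms of
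$\Omega$.

If $\Omega$ is the disc, the invariance of the Poincar\'e metric gives
\[1-|F|^2=|F_1|\,(1-|x_1|^2).\]
Then $\log(1-|F|^2)$ is harmonic in $x_2$, which is impossible since $F_2\neq0$.

If $\Omega=\C$, all the maps $x_i\mapsto x_j$ are affine. This gives
$\partial_i^2F=0$ and then, by implicit differentiation of $F=\mathrm{const}$,
$\partial_i\partial_jF=0$. So $F$ is affine and the web is reducible.

Hence $R_i=\PP^1$ and the dual curves are rational. Moreover, $F$ is a M\"obius
function of each variable. By invariance of the cross-ratio, it is a rational
function of $x_1$ and of its restrictions to three fixed values of $x_1$. By
induction on the number of variables, $F$ is rational. If $F=A/B$ in lowest terms,
then $A$ and $B$ are multi-affine, and $Bx_0-A$ is the required equation.
\end{proof}

\section{Linearizations of multi-affine webs}\label{multi}
In this section, $\W$ is an irreducible web with a multi-affine equation $P$. A
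M\"obius change of one variable, followed by clearing the denominator, gives
another such equation. We denote by $\LL$ the set of equivalence classes of
linearizations whose dual curves are rational. These linearizations are defined on
Zariski open subsets of the irreducible hypersurface $P=0$.

\begin{lem}\label{hex}
The web $\W$ is hexagonal. Suppose that $y_i=y_i(x_i)$ are first integrals for
which every map $y_i\mapsto y_j$, the other variables being fixed, is M\"obius. Then
$y_i$ is a M\"obius function of $x_i$.
\end{lem}
\begin{proof}
Write $P_i=\partial_iP$. The polynomial
$\Delta_{jk}=P_jP_k-P\,\partial_j\partial_kP$ is independent of $x_j$ and $x_k$.
On a section $\Sigma_{ijk}$, dividing $dP=0$ by $P_iP_jP_k$ gives
\[\frac{dx_i}{\Delta_{jk}}+\frac{dx_j}{\Delta_{ik}}+\frac{dx_k}{\Delta_{ij}}=0,\]
which proves the first claim.

Let $\{y_i,x_i\}$ be the Schwarzian derivative. By its chain rule, the quadratic
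differentials $\{y_i,x_i\}dx_i^2$ and $\{y_j,x_j\}dx_j^2$ agree on the curves where
only $x_i$ and $x_j$ vary. If one of them is non-zero, then after shrinking they are
all of the form $dw_i^2$ for first integrals $w_i$. Then
$\partial w_0/\partial w_i=\pm1$ for all $i\geq1$, and the web is reducible.
\end{proof}

\subsection{The curve of a linearization}
For $\phi\in\LL$, let $C_i\subset\PP V^*$ be the image of $a_i$ and let
$C=\bigcup C_i$. The relation $C_i=C_j$ partitions $E$ into subsets, the
\emph{blocks} of $\phi$. For $n=3$, the link between hexagonal webs of planes and
space quartics is classical (see \cite{BB}).

\begin{prop}\label{curve}
The curve $C$ has degree $n+1$, and the component attached to a block $G$ has
degree $|G|$. Each map $a_i:\PP^1\to C_i$ is birational. If $i$ and $j$ lie in one
block, and the coordinates are chosen so that $a_i=a_j$, then $P$ is symmetric in
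$x_i$ and $x_j$.
\end{prop}
\begin{proof}
The points of $M$ correspond to an open set of hyperplanes $H=p^\perp$ of $V^*$.
Shrink $M$ so that they meet $C$ transversally at smooth points. Each intersection
point $b$ is then a non-constant holomorphic function on $M$. We show that $b$ is
one of the $a_l$. We may assume that $b\in C_0$. At a given point of $M$, we scale
the vectors so that $\sum a_l=0$ and write $b=\sum b_la_l$ with $b_0=0$.

Take distinct $i,j\neq0$ and let $K$ be the span of the $a_l$ with $l\neq0,i,j$.
The dual curves of the section $\Sigma_{0ij}$ are the projections of $a_0,a_i,a_j$
to $\PP(V^*/K)$. They cross the line $\PP(H/K)$ transversally at three distinct
points. By Lemma~\ref{hex} and Theorem~\ref{GrafSauer}, their Zariski closure has
degree at most three, so it meets this line nowhere else. Hence $b$ is a multiple of
$a_0$, $a_i$ or $a_j$ modulo $K$. This means that two of $b_0,b_i,b_j$ are equal.

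All the non-zero $b_l$ are therefore equal. So $b$ is proportional to
$\sum_{l\in I}a_l=-\sum_{l\in J}a_l$ for a partition $E=I\sqcup J$, which is
constant after shrinking. The span of the $a_l$ with $l\in I$ depends only on $x_I$
and meets $C$ in a finite set. Thus $b$ is locally a function of $x_I$, and likewise
of $x_J$. By irreducibility, $I$ or $J$ has one element, and $b$ is one of the
$a_l$. This proves the claims on degrees.

Let $y_i$ be a coordinate on the normalization of the rational curve $C_i$, the
same for all indices of a block. Fix $k\in E$. For general values of the $y_l$ with
$l\neq k$, the corresponding points span a general hyperplane, and $y_k$ gives its
only other intersection with $C$. So $y_k$ is a rational function of the other
$y_l$. The maps $y_i\mapsto y_j$ are thus birational, hence M\"obius. By
Lemma~\ref{hex}, $y_i$ is a M\"obius function of $x_i$, and $a_i$ is birational.

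If $i,j$ lie in one block and $k\neq i,j$, the function $y_k$ is symmetric in $y_i$
and $y_j$. So $P$ is symmetric or antisymmetric in these variables. In the second
case it would be divisible by $y_i-y_j$, which is impossible.
\end{proof}

\subsection{Symmetries}
Call two indices $i,j$ \emph{twins} if $P$ becomes symmetric in $x_i,x_j$ after a
M\"obius change of $x_j$. Let $B_{ij}$ be the space of forms in $x_i,x_j$ spanned by
the specializations of $P$. Its dimension is at least three, by Lemma~\ref{cut}. If
$P$ is symmetric in $x_i,x_j$, then $B_{ij}$ is therefore the space of all symmetric
forms. A $2\times2$ matrix whose product with every symmetric matrix is symmetric is
scalar. So for twins we have $\dim B_{ij}=3$, and the M\"obius change is unique.

If $j$ and $k$ are twins of $i$, we can make $P$ symmetric in $x_i,x_j$ and in
$x_i,x_k$, hence in all three. Thus $E$ is partitioned into \emph{classes} of twins.
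A class or a block is \emph{large} if it has at least two elements. From now on, we
choose the coordinates so that $P$ is symmetric in each class. The permutations
preserving each class then act on $\LL$, by permuting the dual curves.

By Proposition~\ref{curve} and the uniqueness just noted, each block $G$ of an
element of $\LL$ lies in a class, and its indices have the same dual curve. We
represent this curve by a vector polynomial $a_G(t)$ of degree $|G|$. On $M$, the
$x_i$ with $i\in G$ are distinct, and
\begin{equation}\label{roots}
\langle a_G(t),p\rangle=c_G\,q_G(t),\qquad q_G(t)=\prod_{i\in G}(t-x_i),\qquad
c_G\neq0.
\end{equation}

If there are $g$ blocks, the linear map $p\mapsto(\langle a_G,p\rangle)_G$ embeds
$V$ in $\bigoplus_G\C[t]_{|G|}$ with a cokernel of dimension $g$. Let
$v_G:\C[t]_{|G|}\to\C^g$ be the components of the quotient map. For distinct values
of the $x_i$, the vectors $v_G(q_G)$ are dependent exactly when
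$\det(a_0,\ldots,a_n)=0$. Their determinant is thus a non-zero multi-affine
polynomial vanishing on $M$. Up to a constant factor, we get
\begin{equation}\label{small}
P=\det\big(v_G(q_G)\big)_G .
\end{equation}

\begin{lem}\label{block}
Two elements of $\LL$ with a common large block are equal.
\end{lem}
\begin{proof}
Renumber so that the block $G$ contains $0$ and $1$. By (\ref{roots}), the map
$[q_G]$ is the composite of either linearization with a linear projection. It is an
immersion on every section $\Sigma_{01j}$, since $x_0,x_1$ are coordinates there. So
both restrictions to $\Sigma_{01j}$ are projectively equivalent to that of $[q_G]$.
By Proposition~\ref{formula}, $S_{1j}=0$ for all $j$. The graph of $S$ is
disconnected, and we conclude by Proposition~\ref{connected}.
\end{proof}

An element of $\LL$ without large blocks maps each foliation to a pencil of
hyperplanes. We say that it is of \emph{pencil type}.

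\begin{lem}\label{pencil}
At most two elements of $\LL$ are of pencil type.
\end{lem}
\begin{proof}
After M\"obius changes and a scaling, the coefficient of $x_0\cdots x_n$ in $P$ is
$1$. For a linearization of pencil type, the $a_i$ have degree one, and their
determinant is a constant multiple of $P$. Their leading coefficients thus form a
basis, in which the $a_i$ are the rows of a matrix
$A+\mathrm{diag}(x_0,\ldots,x_n)$. The principal minors of $A$ are the coefficients
of $P$.

The matrix $A$ is irreducible because $P$ is. If $A[I,J]$ and $A[J,I]$ both had rank
at most one, the Schur complement formula would put $P$ in the form
(\ref{ranktwo}). So Theorem~\ref{Loewy} applies. Diagonally conjugate matrices give
equivalent linearizations, which proves the lemma.
\end{proof}

A symmetric multi-affine polynomial in $\ell$ variables is determined by its
restriction to the diagonal. It is called the \emph{polarization} of this
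restriction.

\begin{lem}\label{cycle}
Let $\sigma$ be a cycle of length $\ell\in\{2,3\}$ whose support $N$ lies in a
class. Suppose that $\sigma$ fixes $\phi\in\LL$ and that each element of $N$ is a
block of $\phi$. Then $\phi$ is of pencil type. Moreover, after M\"obius changes of
the variables outside $N$, $P$ is the polarization in $x_N$ of a product of $\ell$
polynomials of degree at most one in $x$. These are the $x-x_l$, for $l\notin N$, and
polynomials with constant coefficients. In particular, $n+1\leq2\ell$.
\end{lem}
\begin{proof}
There is $T\in GL(V^*)$ such that $[Ta_i(x)]=[a_{\sigma(i)}(x)]$ for all $i$ and $x$.
The map $T^\ell$ fixes $C$ pointwise, hence an open set of hyperplanes. It is
therefore scalar, and we may assume that $T^\ell=1$. We represent the dual curves
indexed by $N$ by $a,Ta,\ldots,T^{\ell-1}a$, where $a$ has degree one.

The determinant $D$ of the dual curves is divisible by $P$, and the quotient does not
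involve $x_N$. So $D$ is symmetric in $x_N$, and it is the polarization of its
restriction $D_0\neq0$ to the diagonal. Write $a=\sum b_\epsilon$ according to the
eigenspaces $U_\epsilon$ of $T$, where $\epsilon^\ell=1$. Up to a constant,
$a\wedge Ta\wedge\cdots\wedge T^{\ell-1}a$ is the exterior product of the
$b_\epsilon$. Hence all the $U_\epsilon$ are non-zero.

Each $C_l$ with $l\notin N$ is fixed pointwise, so it lies in one eigenspace. Let
$I_\epsilon$ be the set of those $l$ for which this eigenspace is $U_\epsilon$. At a
general point of $M$, the $a_l$ with $l\in I_\epsilon$ are independent and lie in the
hyperplane $U_\epsilon\cap p^\perp$ of $U_\epsilon$. So
$|I_\epsilon|\leq\dim U_\epsilon-1$, and summing over $\epsilon$ shows that equality
holds. Up to a constant, we obtain
\[D_0=\prod_\epsilon\beta_\epsilon,\qquad
\beta_\epsilon=\det\big(b_\epsilon(x),\,(a_l(x_l))_{l\in I_\epsilon}\big).\]

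The factor $\beta_\epsilon$ has degree at most one in $x$, and it is the only one that
involves $x_{I_\epsilon}$. So $D$ has the form (\ref{ranktwo}) with $I=I_\epsilon$,
and Lemma~\ref{cut} gives $|I_\epsilon|\leq1$. Every block outside $N$ lies in some
$I_\epsilon$. Hence $\phi$ is of pencil type, and $D$ is a constant multiple of $P$.
If $I_\epsilon=\{l\}$, the form $\beta_\epsilon$ in $x,x_l$ does not factor, because
$P$ is irreducible and involves $x_l$. A M\"obius change of $x_l$ turns it into
$x-x_l$.
\end{proof}

\begin{defi}
A web is \emph{exceptional} if $n=3$ and, on some open set and for suitable first
integrals, it has the equation $\sum_{0\leq i<j\leq3}x_ix_j$.
\end{defi}

\begin{prop}\label{three}
Suppose that $\LL$ has an element of pencil type and that some class has at least
three elements. Then $\W$ is exceptional or there are two large classes.
\end{prop}
\begin{proof}
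Say that $0,1,2$ are twins. By Lemma~\ref{pencil}, the cycle $(0\,1\,2)$ fixes every
element of pencil type, so Lemma~\ref{cycle} applies and $n\leq5$. Let $e_1,e_2$ be
the elementary symmetric functions of $x_0,x_1,x_2$. A common M\"obius change of the
variables lets us move the roots, in $\PP^1$, of the factors with constant
coefficients.

If $n=3$, there are two such factors. If their roots coincide, we send them to
$\infty$. We get the equation $e_1-3x_3$, and the web is reducible. Otherwise we send
them to $0$ and $\infty$. We get $e_2-x_3e_1$, and the web is exceptional.

If $n=4$, we send the root of the only such factor to $\infty$ and get
\[e_2-(x_3+x_4)e_1+3x_3x_4 .\]
The coefficients of $1$, $x_0$, $x_3$, $x_0x_3$ in this polynomial are
\[x_1x_2-x_4(x_1+x_2),\quad x_1+x_2-x_4,\quad 3x_4-x_1-x_2,\quad -1 .\]
They are linearly independent, so $\dim B_{03}=4$. If $n=5$, the same polynomial is
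proportional to the coefficient of $x_5$ in $P$, and again $\dim B_{03}=4$. In both
cases, $3$ and $4$ are twins while $0$ and $3$ are not.
\end{proof}

\subsection{The possible blocks}
\begin{prop}\label{outside}
If $\phi\in\LL$ has a large block $G$, then any two twins $k,l\notin G$ lie in one
block of $\phi$.
\end{prop}
\begin{proof}
The image of $\phi$ under the transposition $(k\,l)$ also has the block $G$. By
Lemma~\ref{block}, the transposition fixes $\phi$, so it permutes its blocks. If $k$
and $l$ were in different blocks, these would be $\{k\}$ and $\{l\}$. By
Lemma~\ref{cycle}, $\phi$ would be of pencil type, a contradiction.
\end{proof}

\begin{prop}\label{split}
Suppose that there is exactly one large class $X$, and that it is the union of two
large blocks of some element of $\LL$. Then $|X|=4$, and no element of $\LL$ has a
block with three elements.
\end{prop}
\begin{proof}
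Let $s=|X|\geq4$ and let $z$ denote the variables outside $X$. We can write
$P=\Lambda_z(q_X)$, where $\Lambda_z$ is a linear form on $\C[t]_s$ that is
multi-affine in $z$. Let $d$ and $s-d$ be the sizes of the two blocks. By
(\ref{small}), the form $\Lambda_z(qq')$ on $\C[t]_d\times\C[t]_{s-d}$ has rank at most
two. By Theorem~\ref{Sylvester}, $\Lambda_z$ has length at most two whenever it is
non-zero. For general $z$ the length is two, since otherwise $P(\cdot,z)$ would be a
product of polynomials in one variable each. Let $f_z$ be the apolar quadratic form,
which is unique up to a scalar.

We claim that $[f_z]$ is not constant. If it were, we could move its roots to
$0,\infty$ or to $\infty,\infty$. Then $P$ would be
\[A(z)\prod_{i\in X}x_i+B(z)\qquad\text{or}\qquad A(z)\sum_{i\in X}x_i+B(z).\]
Both have the form (\ref{ranktwo}) for any pair $I\subset X$, which is excluded.

So there is $l\notin X$ such that $[f_z]$ varies with $x_l$ when the other variables of
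$z$ have fixed general values. The forms $\Lambda_z$ then run through a pencil. Take
two independent members, with apolar forms $f$ and $f'$ of least degree. The product
$ff'$ is apolar to the whole pencil. If $\deg ff'<s$, Theorem~\ref{Sylvester} shows
that $f_z$ divides $ff'$ for general $x_l$. This leaves finitely many values for
$[f_z]$, a contradiction. Hence $s\leq\deg ff'\leq4$. So $s=4$, and no member of the
pencil has length one.

Suppose now that some element of $\LL$ has a block $G$ with three elements, and let
$X=G\cup\{j\}$. We apply (\ref{small}) to this element and pass to the quotient by the
fixed vectors. We get
\[P=\det\big(v_G(q_G),\,v_j(t-x_j),\,v_l(t-x_l)\big)\]
in a space of dimension three. The maps $v_j$ and $v_l$ are defined on planes, so
there are values $\xi,\zeta\in\PP^1$ of $x_j,x_l$ at which the last two vectors are
dependent. The member of the pencil at $x_l=\zeta$ then vanishes on all forms with the
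root $\xi$. It has length one, a contradiction.
\end{proof}

\section{The main result}
\begin{thm}\label{main}
Let $\W$ be an irreducible holomorphic $(n+1)$-web on a connected manifold of dimension
$n\geq3$. Let $\nu$ be the number of its linearizations, up to projective
transformations.
\begin{enumerate}
\item If $\nu\geq2$, then $\W$ is hexagonal and has a multi-affine equation on an open
set. The dual curves of each linearization lie on a curve of degree $n+1$ with rational
components.
\item If $\W$ is not exceptional, then $\nu\leq n+2$. Equality implies that $\W$ has a
symmetric multi-affine equation on an open set. If $\W$ is exceptional, then
$\nu\leq7$.
\item A general symmetric multi-affine polynomial defines an irreducible web, and the
exceptional web is irreducible. Near a general point, the exceptional web has exactly
seven linearizations, and every other irreducible web with a symmetric multi-affine
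equation has exactly $n+2$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{rational}, every finite family of at least two inequivalent
linearizations lies in the set $\LL$ of some multi-affine equation. Statement (1) then
follows from Lemma~\ref{hex}, Proposition~\ref{curve} and analytic continuation.

For (2), we bound $|\LL|$. Lemma~\ref{pencil} bounds the number of elements of pencil
type by two. By Lemma~\ref{block}, any other element is determined by any one of its
large blocks. If there is no large class, we thus have $|\LL|\leq2$.

Suppose that there are at least two large classes, and let $\phi$ have a large block in
a class $X$. By Proposition~\ref{outside}, the other large classes are blocks of $\phi$.
Applying the same proposition to one of them shows that $X$ is a block too. So $\phi$ is
unique and $|\LL|\leq3$.

Suppose finally that there is exactly one large class $X$, with $s$ elements. If $s=2$,
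then $|\LL|\leq3$. Let $s\geq3$. By Proposition~\ref{outside}, an element that is not of
pencil type has $X$ as a block or splits it into two blocks. By
Proposition~\ref{split}, either all the splittings that occur have sizes $(s-1,1)$, or
$s=4$ and they all have sizes $(2,2)$. There are $s$ splittings of the first kind and
three of the second. Hence at most $s+1$ elements are not of pencil type. By
Proposition~\ref{three}, elements of pencil type occur only if $\W$ is exceptional, and
then $|\LL|\leq5+2$.

If $\W$ is not exceptional, we have shown that $|\LL|\leq\max(3,s+1)$, where $s$ is the
largest size of a class. This is at most $n+2$, with equality only if $s=n+1$. This
proves (2).

For (3), write a symmetric multi-affine polynomial as $P=\Lambda(q_E)$, where $\Lambda$
is a linear form on $\C[t]_{n+1}$. By Lemma~\ref{cut} and Theorem~\ref{Sylvester}, it
defines an irreducible web exactly when $\Lambda$ has length at least three. This holds
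for general $\Lambda$, since $n+1\geq4$. It also holds for $\sum_{i<j}x_ix_j$ when $n=3$,
because the form $\Lambda(qq')$ on $\C[t]_2\times\C[t]_2$ then has an antidiagonal matrix
of rank three.

Near a point where the $x_i$ are distinct, consider the $n+2$ maps
\[[q_E]\in\PP(\ker\Lambda),\qquad [q_{E\setminus\{k\}}]\in\PP(\C[t]_n),\quad k\in E.\]
They are local biholomorphisms. The first sends the leaf $x_i=c$ into the hyperplane
$q(c)=0$. The map indexed by $k$ does the same for $i\neq k$, and sends the leaf $x_k=c$
into the hyperplane $\Lambda((t-c)q)=0$. These linearizations have the large blocks $E$
and $E\setminus\{k\}$ respectively, so they are pairwise inequivalent.

It remains to find two more linearizations of the exceptional web. Let $\omega$ be one
of the two primitive cube roots of unity and set
\[a_j=(x_j,\,1,\,\omega^jx_j,\,\omega^{2j})\quad(j=0,1,2),\qquad a_3=(-x_3,\,1,\,0,\,0).\]
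Adding $x_3$ times the second column to the first, we find
\[\det(a_0,\ldots,a_3)=\det\big(x_j+x_3,\ \omega^jx_j,\ \omega^{2j}\big)_{j=0,1,2}
=(\omega^2-\omega)\sum_{0\leq i<j\leq3}x_ix_j .\]
By Subsection~\ref{dual}, each choice of $\omega$ gives a linearization, which is of
pencil type. The four points $[a_i(\infty)]$ are collinear, with affine coordinates
$1,\omega,\omega^2,0$. Their cross-ratio is not real, and it is conjugated when $\omega$
is. The two linearizations are therefore inequivalent.
\end{proof}

Irreducibility cannot be omitted. Take any web $(h,x_2,\ldots,x_n)$ of hyperplanes in a
domain of $\C^{n-1}$, where $h$ is an affine coordinate. It may be chosen non-hexagonal.
On the manifold of triples $(w,x_0,x_1)$ with $x_0x_1=h(w)\neq0$, the functions
$x_0,\ldots,x_n$ define a reducible web. For $c\in\C$, set $y=x_0+cx_1$. The identities
\[x_0^2-x_0y+ch=0,\qquad cx_1^2-x_1y+h=0\]
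show that $(w,y)$ is a linearization wherever $x_0\neq cx_1$. A projective map
preserving $w$ is affine in $y$, so different values of $c$ give inequivalent
linearizations.

We finally extend the bounds to the smooth category. We use Ritt's theorem of zeros in
the form given in \cite[Corollary 1]{PPR}: a non-zero $\C$-algebra with $n$ commuting
derivations, finitely generated as a differential algebra, has a unital differential
homomorphism to the holomorphic functions on some domain of $\C^n$.

\begin{cor}\label{smooth}
An irreducible $C^\infty$ web of $n+1$ foliations on a connected real manifold of
dimension $n$ has at most $n+2$ linearizations if $n\geq4$, and at most seven if $n=3$.
In both cases, it has at most one if it is not hexagonal.
\end{cor}
\begin{proof}
We first show that two linearizations that agree on an open set agree everywhere. Let $O$
be the interior of the set where they agree. If $O\neq M$, some coordinate ball in $O$
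has a boundary point $o\notin O$. At least $n$ of the leaves through $o$ are transverse
to the boundary of the ball, so all nearby leaves of these foliations meet $O$. The two
linearizations thus share $n$ dual curves near $o$. Hence $o\in O$, a contradiction.

Suppose that a finite family of linearizations violates one of the bounds. Their
difference tensors are non-zero on dense open sets, and so are the forms
$\theta_I\wedge d\theta_I$ for $2\leq|I|\leq n-1$. Choose a point where none of them
vanishes. In the non-hexagonal case, choose it so that some Blaschke curvature is
non-zero too.

Regard $F$ and affine coordinates of the linearizations as functions of
$x_1,\ldots,x_n$. That the leaves are totally geodesic is a system of polynomial
differential equations in these functions. The conditions just imposed, together with
$F_i\neq0$ and the invertibility of the Jacobians, follow from the non-vanishing of
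finitely many differential polynomials. Consider the differential subalgebra of
$\C[[x_1,\ldots,x_n]]$ generated by the Taylor series of the functions at the chosen
point and by the inverses of these polynomials. Ritt's theorem yields holomorphic
functions satisfying the same equations and inequations. This contradicts
Theorem~\ref{main}.
\end{proof}

The $n+2$ linearizations built from a symmetric polynomial are real when its
coefficients are real. The bound for $n\geq4$ is therefore sharp in the smooth category
as well.

\begin{thebibliography}{99}
\bibitem{Ag1} S. I. Agafonov, \emph{Gronwall's conjecture for 3-webs with infinitesimal
symmetries}, arXiv:1411.0874.
\bibitem{Ag2} S. I. Agafonov, \emph{Projective invariants of linear 3-webs and
Gronwall's conjecture}, arXiv:1708.01996.
\bibitem{BB} W. Blaschke and G. Bol, \emph{Geometrie der Gewebe}, Springer, Berlin, 1938.
\bibitem{Bol} G. Bol, \emph{\"Uber Geradengewebe}, Ann. Mat. Pura Appl. (4) 17 (1938),
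45--58.
\bibitem{CSS} A. \v{C}ap, J. Slov\'ak and V. Sou\v{c}ek, \emph{Invariant operators on
manifolds with almost Hermitian symmetric structures. I. Invariant differentiation},
Acta Math. Univ. Comenian. 66 (1997), 33--69.
\bibitem{Go} V. V. Goldberg, \emph{Theory of multicodimensional $(n+1)$-webs}, Kluwer,
Dordrecht, 1988.
\bibitem{GL} V. V. Goldberg and V. V. Lychagin, \emph{On the Blaschke conjecture for
3-webs}, arXiv:math/0411460.
\bibitem{GS} H. Graf and R. Sauer, \emph{\"Uber dreifache Geradensysteme in der Ebene,
welche Dreiecksnetze bilden}, Sitzungsber. Bayer. Akad. Wiss. (1924), 119--156.
\bibitem{GMS} J. Grifone, Z. Muzsnay and J. Saab, \emph{Linearizable 3-webs and the
Gronwall conjecture}, arXiv:math/0602535.
\bibitem{Gr} T. H. Gronwall, \emph{Sur les \'equations entre trois variables
repr\'esentables par des nomogrammes \`a points align\'es}, J. Math. Pures Appl. (6) 8
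(1912), 59--102.
\bibitem{IK} A. Iarrobino and V. Kanev, \emph{Power sums, Gorenstein algebras, and
determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.
\bibitem{Lo} R. Loewy, \emph{Principal minors and diagonal similarity of matrices},
Linear Algebra Appl. 78 (1986), 23--64.
\bibitem{PPR} D. Pavlov, G. Pogudin and Yu. P. Razmyslov, \emph{From algebra to analysis:
new proofs of theorems by Ritt and Seidenberg}, arXiv:2107.03012.
\bibitem{PP} J. V. Pereira and L. Pirio, \emph{An invitation to web geometry}, IMPA
Monographs 2, Springer, 2015.
\bibitem{Pi} L. Pirio, \emph{Sur la lin\'earisation des tissus}, Enseign. Math. (2) 55
(2009), 285--328.
\bibitem{Ra} F. Radoux, \emph{Explicit formula for the natural and projectively
equivariant quantization}, arXiv:math/0606522.
\bibitem{Wa} J. S. Wang, \emph{On Gronwall conjecture}, arXiv:1102.0066.
\end{thebibliography}
\end{document}
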